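\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{quo}{Theorem}
\renewcommand{\thequo}{\Alph{quo}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}
\title[Anabelian geometry with a single ramified prime]
{Anabelian geometry of totally real number fields with a single ramified prime}
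\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Iwasawa theory compares the tower $k(\mu_{p^\infty})/k$ over a number field $k$ with the tower of constant field extensions of a curve over a finite field. The ideal class groups of the layers take the place of the Jacobian, and the maximal unramified extension takes the place of the universal covering. For curves, these two objects retain the following information.

\begin{quo}[Tate \cite{Tate}; Tamagawa \cite{Tam}, Mochizuki \cite{Moch}]
Let $C_1$ and $C_2$ be smooth projective geometrically connected curves over a finite field $\F$.

(1) $C_1$ and $C_2$ have the same zeta function if and only if their Jacobians are isogenous over $\F$.

(2) If the genera are at least $2$, every isomorphism $\pi_1(C_1)\simeq\pi_1(C_2)$ comes, up to an inner automorphism, from an isomorphism of schemes.
\end{quo}

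Write $L(F)$ for the maximal unramified extension of an algebraic extension $F$ of $\Q$. Ozaki obtained a counterpart of (2) by enlarging the Iwasawa tower to the field generated by \emph{all} roots of unity.

\begin{quo}[Ozaki \cite{Oz}]
Let $k_1,k_2$ be number fields and $L_i=L(k_i(\mu_\infty))$. Every isomorphism $\Gal(L_1/k_1)\simeq\Gal(L_2/k_2)$ of pro-finite groups is induced by a unique field isomorphism $L_1\simeq L_2$ carrying $k_1$ onto $k_2$.
\end{quo}

Here every prime ramifies, and the proof locates the primes by their inertia groups. Infinitely many primes also ramify in the Neukirch--Uchida theorem \cite[Chapter XII]{NSW} and in its refinements by Sa\"{\i}di--Tamagawa \cite{ST}, Shimizu \cite{Sh1,Sh2} and Karshon--Shusterman \cite{KS}. For finite sets of primes, Ivanov \cite{Iv1,Iv2} reconstructed decomposition groups from the Galois group together with further data, such as the cyclotomic character and regulators. Counterparts of (1) were studied by Komatsu \cite{Kom} and Oh \cite{Oh}. The latter recovers the zeta function of a totally real field from the Iwasawa modules of the towers for \emph{almost all} $p$.

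In the present paper we return to the tower for \emph{one} prime $p$ over a totally real field $k$, which is the setting of the Main Conjecture. The fundamental exact sequence is then
\[
1\to\Gal\bigl(L(k(\mu_{p^\infty}))/k(\mu_{p^\infty})\bigr)
\to\Gal\bigl(L(k(\mu_{p^\infty}))/k\bigr)
\to\Gal(k(\mu_{p^\infty})/k)\to1 .
\]
The primes not above $p$ have no inertia in the middle group, and their decomposition groups are pro-cyclic. We will show that the group determines their norms nevertheless.

We call a Galois extension $\Omega/k$ \emph{$p$-admissible} if it is unramified outside $p$ and $\infty$, contains $\mu_{p^\infty}$, and contains the Hilbert class field of each of its finite abelian subextensions. We call it \emph{closed} if it contains the Hilbert class field of each of its finite subextensions. The two main examples, both closed, are $L(k(\mu_{p^\infty}))$ and the maximal extension $k_{\{p\}}$ unramified outside $p$ and $\infty$. The Galois group of the latter is $\pi_1(\mathrm{Spec}\,\cO_k[1/p])$. Their maximal metabelian subextensions are also $p$-admissible. Let $\Omega^\cm$ be the composite of the CM fields between $k$ and $\Omega$. We write $k_1\approx k_2$ if $k_1$ and $k_2$ are arithmetically equivalent, that is, if $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.

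\begin{thm}\label{main}
Let $k_i$ be a totally real number field, $p_i$ a prime number and $\Omega_i/k_i$ a $p_i$-admissible extension $(i=1,2)$. Let
\[
\varphi:\Gal(\Omega_1/k_1)\simeq\Gal(\Omega_2/k_2)
\]
be any isomorphism of pro-finite groups.

(1) We have $p_1=p_2=:p$, the map $\varphi$ is compatible with the actions on $\mu_{p^\infty}$, and $k_1\approx k_2$.

(2) We have $k_1\simeq k_2$ in each of the following cases.
\begin{itemize}
\item[(a)] $k_1/\Q$ is Galois, or $d=[k_1:\Q]\le6$, or the Galois closure of $k_1/\Q$ has group $S_d$.
\item[(b)] $p$ is unramified in $k_1$, and $k_1$ has a prime $\fp$ of norm $p$ such that the units of $k_1$ do not generate $(\cO_{k_1}/\fp)^\times$.
\end{itemize}
For every $k_1$, condition (b) holds for all $p$ in a set of positive density.

(3) If $\Omega_1$ and $\Omega_2$ are closed, $\varphi$ induces an isomorphism
\[
\overline\varphi:\Gal(\Omega_1^\cm/k_1)\simeq\Gal(\Omega_2^\cm/k_2).
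\]
There is a norm-preserving bijection between the primes of $k_1$ and of $k_2$ not above $p$ under which the Frobenius conjugacy classes correspond by $\overline\varphi$.

(4) If $\Omega_i=(k_i)_{\{p_i\}}$ for $i=1,2$, then all this holds without assuming that $k_2$ is totally real.
\end{thm}

Thus, for any one prime $p$, the group $\pi_1(\mathrm{Spec}\,\cO_k[1/p])$ determines a totally real Galois field $k$ among all number fields. We know of no earlier result that recovers $\zeta_k$ from a Galois group in which a single rational prime ramifies.

We also obtain a counterpart of Theorem A (1). Let $\Cl_n(k)$ be the class group of the algebra $k\otimes_\Q\Q(\mu_{p^n})$, that is, the product of the class groups of its factors. It is a module over $\Gal(\Q(\mu_{p^n})/\Q)$.

\begin{thm}\label{tate}
Let $k_1,k_2$ be totally real number fields and $p$ a prime number. The following are equivalent.

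(a) $k_1\approx k_2$.

(b) For some integer $M\ge1$, the Galois modules $\Cl_n(k_1)\otimes\Z[1/M]$ and $\Cl_n(k_2)\otimes\Z[1/M]$ are isomorphic for all $n$.

(c) For some integer $M\ge1$, they are isomorphic for infinitely many $n$.
\end{thm}

\begin{rem}
Both theorems are unconditional. In particular, we do not use Leopoldt's conjecture. Unlike Theorem B, Theorem \ref{main} does not assert that $\varphi$ itself is induced by a field isomorphism; see Section \ref{remarks}.
\end{rem}

The proofs use the $\ell$-parts of class groups for $\ell\ne p$. These give the values $L(0,\psi\chi)$ up to units, where $\psi$ is totally odd and $\chi$ has $p$-power order. Dividing a value by its complex conjugate turns the unknown unit into a root of unity, and the distribution of the arguments of $L(1,\psi\chi)$ then reveals the Euler factors. Luo and Ramakrishnan \cite{LR} determined modular forms from twisted $L$-values, but there the values are known up to a constant, not just as ideals. The model of $L(1,\chi)$ as a random Euler product goes back to Chowla and Erd\H{o}s \cite{CE}.

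\section{Values of twisted $L$-functions}
Number fields are subfields of $\C$ of finite degree, and $G_F$ is the absolute Galois group of $F$. Characters of $G_F$ are continuous and one-dimensional, and are identified with primitive ideal characters. The phrase ``unramified outside $p$'' puts no condition on infinite primes. We write $\Ind\,\psi$ for the induction of $\psi$ to $G_\Q$. The letter $q$ denotes a prime number, and $\deg\fq$ is the residue degree of a prime $\fq$.

Put $U=1+2p\Z_p$, and let $\langle\cdot\rangle:\Z_p^\times\to U$ be the projection with finite kernel. We write the $p$-adic cyclotomic character as $\omega\kappa$, where $\kappa$ has values in $U$ and $\omega$ has finite order. We regard $\omega$ as an odd complex character, once and for all.

In this section we fix a non-zero free $\Z_p$-module $\Gamma$ of finite rank, written additively, and the following data for $i=1,2$:
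\begin{itemize}
\item a totally real field $k_i$ of degree $d_i$, and a totally odd character $\psi_i$ of $G_{k_i}$ unramified outside $p$;
\item continuous homomorphisms $\pi_i:G_{k_i}\to\Gamma$ and $\kappa_i:\Gamma\to U$ such that $\pi_i$ has open image and $\kappa_i\circ\pi_i=\kappa|_{G_{k_i}}$.
\end{itemize}
The map $\pi_i$ is unramified outside $p$ and kills the complex conjugations. Let $X_n$ be the character group of $\Gamma/p^n\Gamma$. For $\chi\in X_n$, put $\theta_i(\chi)=\psi_i\cdot(\chi\circ\pi_i)$. This character is totally odd, so $L(0,\theta_i(\chi))$ is a non-zero algebraic number. Our aim is the following.

\begin{prop}\label{analytic}
Assume that there are a finite set $\Sigma$ of prime numbers and an infinite set $\mathcal N$ of positive integers with the following property. If $n\in\mathcal N$, $\chi\in X_n$, and both characters $\theta_i(\chi)$ are ramified at all primes above $p$, then
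\[
L(0,\theta_1(\chi))/L(0,\theta_2(\chi))
\]
is a $\Sigma$-unit. Then $\kappa_1=\kappa_2$ and $\Ind\,\psi_1\simeq\Ind\,\psi_2$.
\end{prop}

We begin with a standard estimate, which will also be used in Section \ref{cm}.

\begin{lem}\label{trunc}
Fix a number field $F$ and a character $\psi$ of $G_F$. Let $\chi$ be a character of $G_F$ unramified outside $p$ such that $\chi^{p^n}=1$ and $\theta=\psi\chi$ is not real. Put $Y=\exp(n^3)$. Then the series
\[
\log L(1,\theta):=-\sum_\fq\log\bigl(1-\theta(\fq)/N\fq\bigr),
\]
arranged by increasing norm, differs from its partial sum over $N\fq\le Y$ by $o(1)$ as $n\to\infty$, uniformly in $\chi$.
\end{lem}
\pf
The conductor of $\theta$ has norm $p^{O(n)}$, and $L(s,\theta)$ has no exceptional zero because $\theta$ is not real. The prime number theorem for Hecke characters \cite[Theorems 5.13 and 5.35]{IK} therefore gives
\[
\sum_{N\fq\le x}\theta(\fq)\log N\fq\ll x\exp(-c\sqrt{\log x})\qquad(x\ge Y),
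\]
with constants depending only on $F$, $\psi$ and $p$. Partial summation finishes the proof.
\epf

From now on we assume the hypothesis of Proposition \ref{analytic}, and we may suppose that $p\in\Sigma$. Implied constants may depend on all the fixed data. Let $m$ be an even integer with $\psi_1^m=\psi_2^m=1$.

For a prime $\fq\nmid p$ of $k_i$, let $\Fr_i\fq\in\Gamma$ be the image of its Frobenius, so that $\kappa_i(\Fr_i\fq)=\langle N\fq\rangle$. Let $A\subseteq\Gamma$ be the abstract subgroup generated by all the $\Fr_1\fq$ and $\Fr_2\fq$. It is countable and torsion-free. Its character group $\hat A$ is compact and connected, and we give it the Haar probability measure $\nu$. For $a\ne0$ the mean of $\chi(a)$ over $X_n$ vanishes when $n$ is large. Hence the restrictions to $A$ of the elements of $X_n$ become equidistributed in $\hat A$.

Let $X_n^*$ be the set of $\chi\in X_n$ such that $\theta_i(\chi)^2$ is ramified at all primes above $p$ for $i=1,2$. Each inertia group above $p$ contains an element $g$ with $\kappa(g)\ne1$, and so with $\pi_i(g)\ne0$. If $\theta_i(\chi)^2$ is unramified there, then $\chi(2m\pi_i(g))=1$. It follows that $\#X_n^*/\#X_n\to1$. For $\chi\in X_n^*$ we put
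\[
\lambda_i(\chi)=\mathrm{Im}\log L(1,\theta_i(\chi)),\qquad\lambda=\lambda_1-\lambda_2 .
\]
We write $\mathbf e(u)=\exp(2\sqrt{-1}\,u)$. An integer $t\equiv1\pmod{mp}$ satisfies $\theta_i(\chi^t)=\theta_i(\chi)^t$, so $\chi\mapsto\chi^t$ permutes $X_n^*$. For a function $h$ on $X_n^*$ or on $\hat A$, put
\[
(Dh)(x)=h(x^{t^2})-(t+1)h(x^t)+t\,h(x).
\]

\begin{lem}\label{relation}
There are an integer $t>1$ with $t\equiv1\pmod{mp}$ and an element $b\in A$ such that
$\mathbf e\bigl((D\lambda)(\chi)\bigr)=\chi(b)$ for all $n\in\mathcal N$ and $\chi\in X_n^*$.
\end{lem}
\pf
Put $E=\Q(\mu_{mp^\infty})$. The decomposition group of every prime number is open in $\Gal(E/\Q)$. Choose $t>1$ congruent to $1$ modulo $mp^j$ with $j$ large. Then the automorphism $\sigma$ of $E$ which raises all roots of unity to the $t$-th power fixes every prime of $E$ above $\Sigma$.

Let $\theta=\theta_i(\chi)$ have conductor $\ff$, and let $\fd$ be the different of $k_i$. The Gauss sum of $\theta$ is
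\[
g(\theta)=\sum_x\theta(x\ff\fd)\exp(2\pi\sqrt{-1}\,\mathrm{Tr}\,x),
\]
where $x$ runs over totally positive representatives of $(\ff\fd)^{-1}/\fd^{-1}$. It is an integer of $E$, and $|g(\theta)|^2=N\ff$ is a power of $p$. The substitution $x\mapsto tx$ gives $g(\theta)^\sigma=\theta(t\cO_{k_i})^{-t}g(\theta^t)$. By the functional equation,
\[
\rho_i(\chi):=\mathbf e(\lambda_i(\chi))=\frac{L(1,\theta)}{L(1,\bar\theta)}
=(-1)^{d_i}\,\frac{g(\theta)^2}{N\ff}\cdot\frac{L(0,\bar\theta)}{L(0,\theta)} .
\]
By the Siegel--Klingen theorem, $L(0,\theta)\in E$ and $L(0,\theta)^\sigma=L(0,\theta^t)$; see \cite[Chapter VII]{Neu} for these facts. Hence $\rho=\rho_1/\rho_2$ takes values in $E$ and satisfies
\begin{equation}\label{galois}
\rho(\chi)^\sigma=\varepsilon\,\chi(b_0)\,\rho(\chi^t),
\end{equation}
where $\varepsilon\in\mu_m$ and $b_0\in A$ do not depend on $\chi$ or $n$.

Let $n\in\mathcal N$. By hypothesis $\rho(\chi)$ is a $\Sigma$-unit, so $\xi=\rho(\chi)^\sigma/\rho(\chi)$ is a unit. Since $|\xi|=1$ and $E/\Q$ is abelian, all conjugates of $\xi$ have absolute value $1$. Thus $\xi$ is a root of unity, and $\xi^\sigma=\xi^t$. Using \eqref{galois} for $\chi$ and $\chi^t$, and $\varepsilon^\sigma=\varepsilon^t=\varepsilon$, we find
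\[
\xi^\sigma=\varepsilon\,\chi(b_0)^{2t-1}\frac{\rho(\chi^{t^2})}{\rho(\chi^t)},\qquad
\xi^t=\varepsilon\,\chi(b_0)^t\frac{\rho(\chi^t)^t}{\rho(\chi)^t}.
\]
Equating these gives the assertion with $b=(1-t)b_0$.
\epf

We fix such $t$ and $b$. For $y\ge2$ we define a continuous function on $\hat A$ by
\[
f_{i,y}(x)=-\sum_{q\le y,\ q\ne p}\ \sum_{\fq\mid q}
\mathrm{Im}\log\Bigl(1-\frac{\psi_i(\fq)\,x(\Fr_i\fq)}{N\fq}\Bigr),
\]
where $\fq$ runs over primes of $k_i$.

\begin{lem}\label{tail}
As $y\to\infty$, the function $f_{i,y}$ converges in $L^2(\hat A)$ to a function $f_i$ of mean zero. There is $c>0$ such that
\[
\nu\{|f_i-f_{i,y}|>s\}\le2\exp(-cs^2y)\qquad(s>0,\ y\ge2).
\]
\end{lem}
\pf
The elements $\langle q\rangle\in U$ with $q\ne p$ are multiplicatively independent. So for any complex numbers $z_q$ of absolute value $1$, the abstract group $U$ has a character sending each $\langle q\rangle$ to $z_q$. Composing it with $\kappa_i$, we get $z\in\hat A$ with $z(\Fr_i\fq)=z_q^{\deg\fq}$ for $\fq\mid q$. Since $\nu$ is translation invariant, the joint distribution of the $x(\Fr_i\fq)$ does not change when we multiply them by $z_q^{\deg\fq}$, with the $z_q$ independent and uniform on the circle.

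For fixed $x$, the contributions of the different $q$ to $f_{i,y}$ then become independent random variables of mean zero, bounded by $2d_i/q$. Since $\sum_{q>y}q^{-2}\ll1/y$, we obtain convergence in $L^2$, and Hoeffding's inequality \cite{Hoe} gives the estimate.
\epf

\begin{lem}\label{approx}
We have
\[
\limsup_{n\to\infty}\frac1{\#X_n}\sum_{\chi\in X_n^*}|\lambda_i(\chi)-f_{i,y}(\chi)|^2\ll\frac1y .
\]
\end{lem}
\pf
Fix $y$ and put $Y=\exp(n^3)$. For $\chi\in X_n^*$, the character $\theta_i(\chi)$ is not real and has no Euler factor above $p$. By Lemma \ref{trunc},
\[
\lambda_i(\chi)-f_{i,y}(\chi)=\mathrm{Im}\,S(\chi)+O(1/y)+o(1),\qquad
S(\chi)=\sum_{\substack{y<q\le Y\\ q\ne p}}\ \sum_{N\fq=q}\frac{\psi_i(\fq)\chi(\Fr_i\fq)}{q}.
\]
The mean of $|S|^2$ over $X_n$ is at most the sum of $1/(qq')$ over the pairs $\fq,\fq'$ occurring in $S$ with $\Fr_i\fq-\Fr_i\fq'\in p^n\Gamma$. Applying $\kappa_i$ to such a pair, we get $q'\equiv\zeta q\pmod{p^n}$ for one of the finitely many roots of unity $\zeta\in\Z_p^\times$.

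For a class $r$ modulo $p^n$, let $s_r$ be the sum of $1/j$ over the integers $y<j\le Y$ in $r$. By the Cauchy--Schwarz inequality, the mean of $|S|^2$ is $\ll\sum_rs_r^2$. If $j_r$ is the least integer greater than $y$ in $r$, then $s_r\le1/j_r+(1+\log Y)/p^n$. The $j_r$ are distinct, so $\sum_rs_r^2\ll1/y+n^6/p^n$.
\epf

The next lemma is the main step. It lifts the congruence modulo $\pi$ in Lemma \ref{relation} to an equality.

\begin{lem}\label{equal}
We have $f_1=f_2$ in $L^2(\hat A)$.
\end{lem}
\pf
Put $f=f_1-f_2$, $\Phi=Df$ and $\Phi_y=D(f_{1,y}-f_{2,y})$. The map $x\mapsto x^t$ is a surjective endomorphism of $\hat A$, so it preserves $\nu$. Hence $\Phi_y\to\Phi$ in $L^2$. By equidistribution along $\mathcal N$ and Lemmas \ref{relation} and \ref{approx}, we have $\int|\mathbf e(\Phi_y(x))-x(b)|\,d\nu\ll y^{-1/2}$. Therefore
\begin{equation}\label{modpi}
\mathbf e(\Phi(x))=x(b)\quad\text{for almost all }x\in\hat A .
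\end{equation}
The tail $T=\Phi-\Phi_y$ is a fixed linear combination of six functions, each distributed like one of the $f_i-f_{i,y}$. By Lemma \ref{tail}, there is $c'>0$ independent of $y$ such that
\begin{equation}\label{T}
\int_{|T|>1}|T|\,d\nu\ll e^{-c'y}.
\end{equation}

Let $y$ be large. Let $B$ be the set of $z\in\hat A$ such that $|z(a)-1|\le1/\log y$ for $a=b$ and for all $a=\Fr_i\fq$ with $\fq\mid q\le y$, $q\ne p$, $i=1,2$. There are $O(y/\log y)$ such elements $a$. Cutting the circle into $O(\log y)$ arcs of length at most $1/\log y$ and using the pigeonhole principle, we get
\begin{equation}\label{B}
\nu(B)\ge\exp\Bigl(-O\Bigl(\frac{y\log\log y}{\log y}\Bigr)\Bigr)=e^{-o(y)} .
\end{equation}
For $z\in B$ and all $x$, we have
\[
|\Phi_y(xz)-\Phi_y(x)|\ll\frac1{\log y}\sum_{q\le y}\frac1q=o(1).
\]
By \eqref{modpi}, the function
\[
W_z(x)=\Phi(xz)-\Phi(x)-\tfrac12\arg z(b)
\]
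takes values in $\pi\Z$ almost everywhere. Also $|W_z(x)|\le1+|T(x)|+|T(xz)|$. So if $W_z(x)\ne0$, the larger of $|T(x)|$ and $|T(xz)|$ exceeds $1$ and is at least $|W_z(x)|/3$. By \eqref{T}, we get $\int|W_z|\,d\nu\ll e^{-c'y}$ uniformly for $z\in B$.

Now fix $a\in A$ with $a\ne0$. The Fourier coefficient of $W_z$ at $a$ is $(z(a)-1)\hat\Phi(a)$. Since $a$ has infinite order, $z(a)$ is uniformly distributed on the circle, and the set where $|z(a)-1|<\nu(B)$ has measure at most $\nu(B)/2$. Hence some $z\in B$ has $|z(a)-1|\ge\nu(B)$, and \eqref{B} gives
\[
|\hat\Phi(a)|\ll e^{-c'y+o(y)} .
\]
Letting $y\to\infty$, we obtain $\hat\Phi(a)=0$. As $\Phi$ has mean zero, $\Phi=0$.

Put $h(x)=f(x^t)-f(x)$. The equality $\Phi=0$ says that $h(x^t)=t\,h(x)$. Comparing $L^2$-norms gives $h=0$, so $\hat f(ta)=\hat f(a)$ for all $a$. Since $\hat f$ is square-summable and $A$ is torsion-free, $\hat f(a)=0$ for $a\ne0$. As $f$ has mean zero, $f=0$.
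\epf

\noindent{\bf Proof of Proposition \ref{analytic}.}\ \
For $a\in A$ put
\[
c_i(a)=\sum_{j\ge1,\ j\Fr_i\fq=a}\frac{\psi_i(\fq)^j}{j\,N\fq^{\,j}} .
\]
This vanishes unless $\kappa_i(a)=\langle q^e\rangle$ for a prime power $q^e$ with $q\ne p$ and $e\ge1$. In that case $q^e$ is unique, $c_i(-a)=0$, and $c_i(a)=\beta/(eq^e)$, where $\beta$ is a sum of at most $d_i$ roots of unity. The Fourier coefficient of $2\sqrt{-1}f_i$ at $a$ is $c_i(a)-\overline{c_i(-a)}$. So Lemma \ref{equal} gives
\begin{equation}\label{coef}
c_1(a)-\overline{c_1(-a)}=c_2(a)-\overline{c_2(-a)}\qquad(a\in A).
\end{equation}

Let $N/\Q$ be a finite Galois extension containing $k_1$, $k_2$ and the fields cut out by $\psi_1$, $\psi_2$. Take a large prime $q$ splitting completely in $N$, a prime $\fq\mid q$ of $k_1$, and $a=\Fr_1\fq$. The left side of \eqref{coef} is $\alpha/q$ with an integer $1\le\alpha\le d_1$. Hence one of $\kappa_2(a)$, $\kappa_2(-a)$ equals $\langle r^e\rangle$ for a prime $r$ and some $e\ge1$, and
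\[
\alpha\,e\,r^e=|\beta|\,q .
\]
Here $\beta$ is a rational number and a sum of at most $d_2$ roots of unity, so it is an integer with $|\beta|\le d_2$. Since $q$ is large and $2^e\le d_2q$, the prime $q$ divides neither $\alpha$ nor $e$. Thus $r=q$, and then $e=1$.

If $\kappa_2(-a)=\langle q\rangle$, then $c_2(a)=0$, and $c_2(-a)\ge0$ because $q$ splits completely in $N$. This contradicts \eqref{coef}. Therefore $\kappa_2(a)=\langle q\rangle=\kappa_1(a)$. By the \v Cebotarev density theorem, these elements $a$ are dense in the open subgroup $\pi_1(G_N)$ of $\Gamma$. As $U$ is torsion-free, $\kappa_1=\kappa_2$.

It now follows from \eqref{coef} that $c_1(a)=c_2(a)$ for all $a$. Summing over the $a$ with $\kappa_1(a)=\langle q\rangle$, we obtain
\[
\sum_{N\fq=q}\psi_1(\fq)=\sum_{N\fq=q}\psi_2(\fq)\qquad(q\ne p).
\]
For almost all $q$, the two sides are the traces of Frobenius on $\Ind\,\psi_1$ and $\Ind\,\psi_2$. So these representations are isomorphic.
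\epf

\section{Recovering CM subfields}\label{cm}
In Sections \ref{cm}--\ref{field} we use the notation of Theorem \ref{main} and put $G_i=\Gal(\Omega_i/k_i)$. By class field theory, the pro-$\ell$ part of $G_i^\ab$ is infinite exactly when $\ell=p_i$. Hence $p_1=p_2=p$. For an intermediate field $M_1$ of $\Omega_1/k_1$, the \emph{corresponding} field $M_2$ is the fixed field of $\varphi(\Gal(\Omega_1/M_1))$.

To apply Proposition \ref{analytic}, we must know that $\varphi$ preserves totally odd characters. This will follow from the next proposition.

\begin{prop}\label{parity}
Let $k_1\subseteq F_1\subset K_1\subset\Omega_1$, where $F_1$ is a totally real number field and $K_1$ is a totally imaginary quadratic extension of $F_1$. Assume that $K_1/k_1$ is abelian, or that $\Omega_1$ and $\Omega_2$ are closed. Then $F_2$ is totally real and $K_2$ is totally imaginary.
\end{prop}

The reason is that relative class numbers grow fastest for CM extensions, since otherwise a large regulator intervenes. We bound the regulator from below by counting small integers; compare \cite{Sil}. The \emph{size} of an algebraic integer is the largest absolute value of its conjugates.

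\begin{lem}\label{count}
(1) There is an absolute constant $C$ such that a number field of degree $d$ has at most $C^d$ integers of size at most $e=\exp(1)$.

(2) For a fixed number field $K$, the number of integers of $K(\mu_{p^n})$ of size at most $p^{n/4}$ is $\exp(O(np^{n/2}))$.
\end{lem}
\pf
(1) Cover the disc of radius $e$ by $C$ sets of diameter less than $1$. Two integers which fall into the same set under each embedding are equal, because the norm of their difference has absolute value less than $1$.

(2) Let $\beta_1,\dots,\beta_d$ be an integral basis of $K$, and let $\mathrm{Tr}$ be the trace from $K(\mu_{p^n})$ to $\Q(\mu_{p^n})$. The map $\alpha\mapsto(\mathrm{Tr}(\alpha\beta_j))_j$ is injective and increases sizes by at most a constant factor. So it suffices to count the $\alpha\in\Z[\mu_{p^n}]$ of size at most $s=O(p^{n/4})$.

Write $\alpha=\sum_{0\le j<p^{n-1}}a_j\zeta^j$, where $\zeta$ has order $p^n$ and $a_j\in\Z[\mu_p]$. For $0<|j|<p^{n-1}$, the trace of $\zeta^j$ to $\Q(\mu_p)$ is zero. Hence the mean of $|\alpha|^2$ over all embeddings is the sum of the means of the $|a_j|^2$. Each non-zero $a_j$ contributes at least $1$. So at most $s^2$ of the $a_j$ are non-zero, and each lies in a set with $O(s^{p-1})$ elements. This gives $\exp(O(ns^2))$ possibilities.
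\epf

Let $k^{(\infty)}$ be any $\Z_p$-extension of a number field $k$, with layers $k^{(n)}$. For a finite extension $F/k$ put $F^{(n)}=Fk^{(n)}$. We write $h(F)$, $R(F)$ and $d(F)$ for the class number, the regulator and the absolute value of the discriminant.

\begin{lem}\label{growth}
Let $k\subseteq F\subset K$ be number fields with $[K:F]=2$ and $K\not\subseteq F^{(\infty)}$. Put
\[
H_n=\log\frac{h(K^{(n)})}{h(F^{(n)})},\qquad
\delta_n=\tfrac12\log d(k^{(n)}),\qquad r=[F^{(\infty)}:k^{(\infty)}].
\]

(1) We have $H_n\le r\delta_n+o(p^n\log n)$.

(2) If $F$ is totally real and $K$ is totally imaginary, then $H_n=r\delta_n+o(p^n\log n)$.

(3) If the hypothesis of (2) fails and $k^{(\infty)}/k$ is cyclotomic, there is $c>0$ such that $H_n\le r\delta_n-c\,p^n\log n$ for large $n$.
\end{lem}
\pf
Let $\epsilon$ be the quadratic character of $K/F$, and let $\chi$ run over the characters of $\Gal(F^{(n)}/F)$. The class number formula gives
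\begin{equation}\label{cnf}
H_n=\tfrac12\log\frac{d(K^{(n)})}{d(F^{(n)})}+\sum_\chi\log|L(1,\epsilon\chi)|
-\log\frac{R(K^{(n)})}{R(F^{(n)})}+O(p^n).
\end{equation}
The differents of $K^{(n)}/k^{(n)}$ and $F^{(n)}/k^{(n)}$ divide a fixed non-zero integer. So the first term is $r\delta_n+O(p^n)$.

All the $\epsilon\chi$ are non-trivial, and at most two of them are real. With $Y=\exp(n^3)$, Lemma \ref{trunc} gives
\[
\log|L(1,\epsilon\chi)|=\mathrm{Re}\sum_{N\fq\le Y,\ \fq\nmid p}\frac{\epsilon\chi(\fq)}{N\fq}+O(1).
\]
This also holds for the real characters, which belong to a fixed finite set. Summing over $\chi$ leaves only the primes $\fq$ which split completely in $F^{(n)}$. For fixed $j\le n$, these split completely in $F^{(j)}$, so their sum $\sum1/N\fq$ is at most $(\log\log Y)/[F^{(j)}:F]+O_j(1)$. As $j$ is arbitrary and $\log\log Y=3\log n$, the second term of \eqref{cnf} is $o(p^n\log n)$.

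Let $s_n$ be the number of infinite primes of $F^{(n)}$ which split in $K^{(n)}$, and choose a prime $w$ above each of them. Infinite primes split completely in a $\Z_p$-extension. Hence $s_n=0$ under the hypothesis of (2), and $s_n\gg p^n$ otherwise. The map $u\mapsto(\log|u|_w)_w$ sends the units of $K^{(n)}$ whose norm to $F^{(n)}$ is a root of unity onto a lattice $\Lambda_n\subset\R^{s_n}$. Let $V_n$ be its covolume, with $V_n=1$ if $s_n=0$.

Up to a power of $2$ with exponent $O(p^n)$, the ratio $R(K^{(n)})/R(F^{(n)})$ equals $V_n$ \cite[Theorem 1]{CF}. Indeed, adding the two rows over each split prime makes the regulator matrix block triangular, and the norms of units contain all squares of units of $F^{(n)}$. Thus
\[
H_n=r\delta_n-\log V_n+o(p^n\log n),
\]
which proves (2).

For $\tau>0$, some translate of $[0,\tau]^{s_n}$ contains at least $\tau^{s_n}/V_n$ points of $\Lambda_n$. Taking differences, we find at least as many points of $\Lambda_n$ in $[-\tau,\tau]^{s_n}$. Each comes from a unit of size at most $e^\tau$. With $\tau=1$, Lemma \ref{count} (1) gives $\log V_n\ge-O(p^n)$, which proves (1). In the cyclotomic case, $K^{(n)}\subseteq K(\mu_{p^{n+j}})$ for a fixed $j$. With $\tau=\frac n4\log p$, Lemma \ref{count} (2) gives $\log V_n\ge s_n\log\tau-O(np^{n/2})$, which proves (3).
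\epf

\noindent{\bf Proof of Proposition \ref{parity}.}\ \
Let $M\subset\Omega_i$ be a finite extension of $k_i$ whose Hilbert class field lies in $\Omega_i$. Class field theory gives an exact sequence
\begin{equation}\label{cft}
\{\pm1\}^{r_1(M)}\times\prod_{\mathfrak P\mid p}\cO_{M_{\mathfrak P}}^\times
\longrightarrow\Gal(\Omega_i/M)^\ab\longrightarrow\Cl(M)\longrightarrow1 .
\end{equation}
So the prime-to-$p$ parts of $\#\Gal(\Omega_i/M)^\ab$ and $h(M)$ differ by a factor of at most $(2p)^{[M:\Q]}$. Along a $\Z_p$-extension, the $p$-part of the class number is $\exp(O(p^n))$ by Iwasawa's theorem \cite[Theorem 13.13]{Wa}.

Let $k_2^{(\infty)}/k_2$ be the cyclotomic $\Z_p$-extension, and let $k_1^{(\infty)}/k_1$ be the corresponding $\Z_p$-extension, not yet known to be cyclotomic. We apply Lemma \ref{growth} to corresponding quadratic extensions on the two sides, and mark the side by a superscript. The condition $K\not\subseteq F^{(\infty)}$ and the number $r$ are preserved by $\varphi$, and the condition holds for CM extensions. For the extensions used below, all the Hilbert class fields involved lie in $\Omega_i$. Hence the first paragraph gives
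\[
H_n^{(1)}=H_n^{(2)}+O(p^n).
\]

First take $k_2(\mu_{2p})$ over its maximal real subfield. Part (2) of the lemma on the second side and part (1) on the first give
\[
\delta_n^{(2)}\le\delta_n^{(1)}+o(p^n\log n).
\]
Next take $K_1/F_1$. Part (2) on the first side gives
\[
H_n^{(2)}=r\delta_n^{(1)}+o(p^n\log n)\ge r\delta_n^{(2)}-o(p^n\log n).
\]
By part (3) on the second side, $F_2$ is totally real and $K_2$ is totally imaginary.
\epf

\section{Arithmetical equivalence}
The link between class groups and $L$-values is the following theorem.

\begin{quo}[Wiles \cite{Wi}, Dasgupta--Kakde \cite{DK}]\label{DK}
Let $k$ be totally real, $\theta$ a totally odd character of $G_k$ with $\theta^r=1$, and $K$ the field cut out by $\theta$. Let $\ell\nmid r$ be a prime number with $\mu_\ell\not\subset K$, and $\cO_{\mathfrak l}$ the completion of $\Z[\mu_r]$ at a prime $\mathfrak l\mid\ell$. Then the $\theta$-eigenspace of $\Cl(K)\otimes\cO_{\mathfrak l}$ has length $\mathrm{ord}_{\mathfrak l}\,L(0,\bar\theta)$.
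\end{quo}

In this generality, it is one character component of the formula for the Fitting ideal in \cite[Theorem 1.4]{DK}. The factors at the ramified primes are units because $\theta$ is faithful on $\Gal(K/k)$. The smoothing factors cancel against the residue field terms of the ray class group.

\begin{prop}\label{ind}
The isomorphism $\varphi$ is compatible with the $p$-adic cyclotomic characters, and $k_1\approx k_2$. Let $\psi_2$ be a character of $G_2$ such that $\psi_1=\psi_2\circ\varphi$ is totally odd or totally even. Then $\Ind\,\psi_1\simeq\Ind\,\psi_2$.
\end{prop}
\pf
Suppose first that $\psi_1$ is totally odd. Proposition \ref{parity}, applied to the fields cut out by $\psi_1$ and $\psi_1^2$, shows that $\psi_2$ is totally odd. We use $\varphi$ to identify the maximal torsion-free abelian pro-$p$ quotients of $G_1$ and $G_2$, and call this group $\Gamma$. It is finitely generated by \eqref{cft}, and $\kappa$ factors through it on both sides. So we have data as in Section 2. Let $\Sigma$ be the set of primes dividing $mp\,d(k_1)d(k_2)$.

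Take $\chi\in X_n$ such that both $\theta_i=\theta_i(\chi)$ are ramified at all primes above $p$, and let $K_i$ be the field cut out by $\theta_i$. Since $\theta_1=\theta_2\circ\varphi$, the fields $K_1$ and $K_2$ correspond. Let $\mathfrak l$ be a prime of $\Q(\mu_{mp^n})$ above $\ell\notin\Sigma$. Then $\varphi$ identifies the $\theta_i$-eigenspaces of $\Gal(\Omega_i/K_i)^\ab\otimes\cO_{\mathfrak l}$, the tensor product being taken on the pro-$\ell$ part.

The pro-$\ell$ part of the first term of \eqref{cft} for $M=K_i$ comes from the residue fields above $p$. For each prime $\fp\mid p$ of $k_i$, the inertia group at $\fp$ acts trivially on the residue fields above $\fp$, while $\theta_i$ is non-trivial on it and has order prime to $\ell$. So this term has no $\theta_i$-eigenspace. Hence the $\theta_i$-eigenspaces of $\Cl(K_i)\otimes\cO_{\mathfrak l}$ have the same length for $i=1,2$.

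Since $\ell$ is odd and unramified in $K_i$, Theorem \ref{DK} applies. It shows that $L(0,\bar\theta_1)/L(0,\bar\theta_2)$ is a $\Sigma$-unit, and so is its complex conjugate. By Proposition \ref{analytic}, $\varphi$ is compatible with $\kappa$ and $\Ind\,\psi_1\simeq\Ind\,\psi_2$.

Now take $\psi_1=\omega|_{G_{k_1}}$. Let $n_i(q)$ be the number of primes of $k_i$ of norm $q$. For almost all $q$ we obtain
\[
\omega(q)\,n_1(q)=\sum_{N\fq=q}\psi_2(\fq),
\]
where the sum has $n_2(q)$ terms, each of absolute value $1$. So $n_1(q)\le n_2(q)$. The same argument for $\varphi^{-1}$ gives equality. Thus the permutation characters of $k_1$ and $k_2$ agree, that is, $k_1\approx k_2$. Equality also forces $\psi_2(\fq)=\omega(q)$ for almost all $\fq$ of degree one. Hence $\psi_2=\omega|_{G_{k_2}}$, and $\varphi$ is compatible with $\omega$.

Finally, if $\psi_1$ is totally even, we apply the first part to $\psi_1\omega$ and use $\Ind(\psi_i\omega)=(\Ind\,\psi_i)\otimes\omega$.
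\epf

\noindent{\bf Proof of Theorem \ref{tate}.}\ \
The implication (a)$\Rightarrow$(b) is the usual argument with permutation modules, as in \cite{Kom}. Let $N/\Q$ be a finite Galois extension containing $k_1k_2$, with group $\mathcal G$. Put $\mathcal H_i=\Gal(N/k_i)$ and $M=\#\mathcal G$. For $\ell\nmid M$, the modules $\Z_\ell[\mathcal G/\mathcal H_i]$ are projective with the same character, and so are isomorphic. Moreover
\[
\Cl_n(k_i)\otimes\Z_\ell\simeq(\Cl_n(N)\otimes\Z_\ell)^{\mathcal H_i}
=\mathrm{Hom}_{\mathcal G}\bigl(\Z_\ell[\mathcal G/\mathcal H_i],\Cl_n(N)\otimes\Z_\ell\bigr),
\]
compatibly with $\Gal(\Q(\mu_{p^n})/\Q)$. This gives (b), and (b)$\Rightarrow$(c) is clear.

Assume (c), and let $\Sigma$ be the set of primes dividing $Mp(p-1)d(k_1)d(k_2)$. Let $n$ be as in (c), and let $\eta$ be an odd character of $\Gal(\Q(\mu_{p^n})/\Q)$. The module $\Cl_n(k_i)$ is induced from the $\Gal(k_i(\mu_{p^n})/k_i)$-module $\Cl(k_i(\mu_{p^n}))$. So, away from $\Sigma$, its $\eta$-eigenspace is the $\eta|_{G_{k_i}}$-eigenspace of the class group of the field cut out by $\eta|_{G_{k_i}}$. By Theorem \ref{DK}, $L(0,\bar\eta|_{G_{k_1}})/L(0,\bar\eta|_{G_{k_2}})$ is a $\Sigma$-unit.

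Apply Proposition \ref{analytic} with $\Gamma=U$, $\pi_i=\kappa|_{G_{k_i}}$ and $\psi_i=\omega|_{G_{k_i}}$. Its hypothesis holds, since $\omega\cdot(\chi\circ\kappa)$ is an odd character modulo $p^n$ for $\chi\in X_{n-2}$. We get $\Ind(\omega|_{G_{k_1}})\simeq\Ind(\omega|_{G_{k_2}})$. Twisting by $\bar\omega$ gives (a).
\epf

\section{Construction of field isomorphisms}\label{field}
One suitable character separates arithmetically equivalent fields. We take this idea from Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS}. In our situation the character has to factor through $G_1$.

\begin{prop}\label{iso}
Under condition (b) of Theorem \ref{main} (2), we have $k_1\simeq k_2$.
\end{prop}
\pf
By (b), the ray class field of $k_1$ modulo $\fp$, with no infinite prime in the modulus, is larger than the Hilbert class field. So $G_{k_1}$ has a totally even character $\psi_1$ of conductor $\fp$. Its restriction to the inertia group at $\fp$ has order dividing $p-1$, which is the ramification index of $\fp$ in $k_1(\mu_p)$. By Abhyankar's lemma, $\psi_1$ becomes unramified over $k_1(\mu_p)$, and so it factors through $G_1$. Put $\psi_2=\psi_1\circ\varphi^{-1}$. Then $\Ind\,\psi_1\simeq\Ind\,\psi_2$ by Proposition \ref{ind}.

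Since $k_1\approx k_2$, the two fields have the same degree and the same Galois closure $N$ over $\Q$ \cite{Per}. The prime $p$ is unramified in $N$. The restriction of $\Ind\,\psi_i$ to $G_N$ is a sum of $G_\Q$-conjugates of $\eta_i=\psi_i|_{G_N}$. Hence $\eta_1$ is conjugate to $\eta_2$. In particular, $\eta_1$ is fixed by $\Gal(N/k_2')$ for some conjugate $k_2'$ of $k_2$.

The character $\eta_1$ is ramified exactly at the primes of $N$ above $\fp$. Let $\mathfrak P$ be one of them, and let $g\in\Gal(N/k_2')$. Then $g\mathfrak P$ also lies above $\fp$, so $g\mathfrak P=g'\mathfrak P$ for some $g'\in\Gal(N/k_1)$. The decomposition group of $\mathfrak P$ over $\Q$ is contained in $\Gal(N/k_1)$, because the completion of $k_1$ at $\fp$ is $\Q_p$. Hence $g\in\Gal(N/k_1)$. This shows that $k_1\subseteq k_2'$, and equality follows by comparing degrees.
\epf

\section{Proof of Theorem \ref{main}}
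(1) This is Proposition \ref{ind}, together with the equality $p_1=p_2$ from Section \ref{cm}.

\medskip
(2) In case (a), every field arithmetically equivalent to $k_1$ is isomorphic to $k_1$. For Galois fields and for $d\le6$, see \cite{Per}. For $S_d$ with $d\ge7$, all subgroups of index $d$ are conjugate. Case (b) is Proposition \ref{iso}.

Let $p$ be an odd prime which splits completely in the field obtained from $k_1$ by adjoining the square roots of all its units. Then every unit is a square modulo each $\fp\mid p$, so (b) holds. These primes have positive density.

\medskip
(3) Proposition \ref{parity}, applied to $\varphi$ and $\varphi^{-1}$, shows that CM subfields correspond, and so do their maximal real subfields. Hence $\varphi$ induces an isomorphism $\overline\varphi$ between the groups $\mathcal G_i=\Gal(\Omega_i^\cm/k_i)$. It matches the complex conjugations $c_i$, which are central of order $2$.

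Let $\varrho$ be a complex representation of $\mathcal G_2$ with finite image. By Brauer's theorem, $\varrho$ is a $\Z$-linear combination of representations induced from characters $\psi$ of open subgroups $\mathcal H$. We may assume that $c_2\in\mathcal H$, since otherwise the induction of $\psi$ to $\mathcal H\times\langle c_2\rangle$ is a sum of two characters. Then the fixed field $F_2$ of $\mathcal H$ and the corresponding field $F_1$ are totally real, and $\psi\circ\overline\varphi$ is totally odd or totally even. The extensions $\Omega_i/F_i$ are $p$-admissible, so Proposition \ref{ind} applies to them and gives $L(s,\psi\circ\overline\varphi)=L(s,\psi)$. Consequently
\[
L(s,\varrho\circ\overline\varphi)=L(s,\varrho).
\]

Let $q\ne p$ and $e\ge1$. Comparing the coefficients of $q^{-es}$ in the logarithms, we see that
\[
\sum_{\fq\mid q,\ \deg\fq\mid e}\deg\fq\cdot\mathrm{tr}\,\varrho\bigl(\mathrm{Frob}_\fq^{\,e/\deg\fq}\bigr)
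\]
is the same for $k_1$ and $k_2$, where we identify $\mathcal G_1$ with $\mathcal G_2$ by $\overline\varphi$. The functions $\mathrm{tr}\,\varrho$ span the locally constant class functions, and these separate conjugacy classes. By induction on $e$, the Frobenius classes of the primes of norm $q^e$ form the same multiset on both sides. This gives the required bijection.

\medskip
(4) The proof that $p_1=p_2$ is valid for arbitrary number fields. For any number field $k$, the Euler characteristic formula \cite[(8.7.4)]{NSW} gives
\[
\sum_{j=0}^2(-1)^j\dim H^j(\Gal(k_{\{p\}}/k),\F_p)=-r_2(k).
\]
Hence $r_2(k_2)=r_2(k_1)=0$, so $k_2$ is totally real and (1)--(3) apply. This completes the proof of Theorem \ref{main}.
\epf

\section{Remarks}\label{remarks}
1.\ \ By Theorem \ref{main} (1), the subgroup $\Gal(\Omega/k(\mu_{p^\infty}))$ of $\Gal(\Omega/k)$ is characteristic, and every automorphism induces the identity on the quotient. For curves this is due to Tamagawa \cite{Tam}, and for the maximal cyclotomic extension it is noted in \cite{Oz}.

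\medskip
2.\ \ By Hermite's theorem, the groups in Theorem \ref{main} have finitely many open subgroups of each index, as the fundamental group of a projective curve over a finite field does. Such a group is determined by the set of its finite quotients \cite[Proposition 16.10.7]{FJ}. So, for any one prime $p$, the zeta function of a totally real field $k$ is determined by the list of finite groups which occur as Galois groups over $k$ of extensions unramified outside $p$ and $\infty$. Among totally real fields, the metabelian groups in this list already suffice.

\medskip
3.\ \ Three questions are not settled here. The first is whether $k_1\simeq k_2$ holds when both conditions in Theorem \ref{main} (2) fail. By Theorem \ref{tate}, the class groups of the layers, taken away from finitely many primes, cannot decide this. The second is whether $\varphi$ itself is induced by a field isomorphism. The third concerns base fields which are not totally real. For those, regulators enter the class number formula for every character, and our method does not apply.

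\end{document}
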